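\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\scrW}{\mathscr{W}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\eE}{{\mathbb E}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\Ni}{N_{\mathrm{i}}}
\newcommand{\Pe}{P_\emptyset}
\newcommand{\qed}{\hfill$\Box$}

\title{Universal Erasure and List Decoding over All Codes:\\
Improved Exponents and a Converse}
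\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decoder with an erasure or list option trades the risk of delivering a wrong
message against the risk of missing the right one. Moulin showed that Forney's
pair of exponents, $E_{sp}(R)+\Delta$ and $E_{sp}(R+\Delta)$, can be attained in
a range of parameters without knowing the channel. His optimality result holds
within one class of decoders, and later exact results concern random-coding
ensembles. We ask whether the pair is optimal among all codes and decoders.

It is not. On every ternary additive channel with three distinct positive noise
probabilities, both exponents can be strictly increased for every $\Delta\neq0$
in that range. The same is true of the binary symmetric channel in the list
regime. One code and one decoder achieve the gain over a compound class. More
generally, the exact random-coding exponents of a channel with positive
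transition probabilities can be improved unless an associated Markov chain is
reversible.

The pair is nevertheless optimal to leading order near capacity. We prove a
converse for arbitrary codes which matches it to that order on every compact
class of positive channels. In particular, the decision-feedback exponent is
$C-R+O((C-R)^2)$, and the ensemble converses of Hayashi and Tan hold for all codes.
\end{abstract}

\section{Introduction}

A receiver that does not know the channel cannot be sure that the rate in use is
supportable. It is then natural to let it declare an erasure, or return a list of
candidates. For a known discrete memoryless channel (DMC), Forney \cite{Forney}
found the optimal decoder of this kind and bounded its random-coding exponents.
Universal decoders were given by Csisz\'ar and K\"orner \cite{CK}, Telatar and
Gallager \cite{TG}, and Merhav and Feder \cite{MF}. Moulin \cite{Moulin} optimized
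over a family of mutual-information decoders, and gave conditions under which
Forney's exponents are attained on a whole class of channels.

The random-coding problem has since been settled. Somekh-Baruch and Merhav
\cite{SBM} found the exact ensemble exponents for a known channel. Huleihel,
Weinberger and Merhav \cite{HWM} found the largest fraction of them that is
universally attainable at a fixed threshold, and Weinberger and Merhav \cite{WM}
analyzed simpler decoders. Hayashi and Tan \cite{HT} obtained ensemble-tight
results at rates tending to capacity. The recent universal decoder of Elkayam and
Feder \cite{EF} attains a weakened form of Forney's exponents.

Much less is known about arbitrary codes. There are converses for Gaussian and
very noisy channels \cite{Viterbi} and at zero rate \cite{Telatar}.
Nakibo\u{g}lu and Zheng \cite{NZ} extended the straight-line bound to erasure
decoding; their bound also holds with feedback, and does not have Forney's slope
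at capacity. For the zero-undetected-error capacity, which concerns channels with
forbidden transitions, coding over blocks of letters is known to improve on
single-letter bounds \cite{CN,ACZ}.

This paper removes the restrictions on the decoder and on the code. Its first
result is that the exponents of Forney and Moulin can be beaten, even on symmetric
channels with no forbidden transitions and at rates arbitrarily close to capacity.
We borrow the use of blocks from \cite{CN,ACZ}, and show that a weak parity
constraint within each block gives a strict gain. The second result is a converse
which shows that any gain near capacity is of lower order. Its proof uses an
auxiliary receiver, in the tradition of the Elias bound and of the genie-aided
bounds of Somekh-Baruch \cite{SB}. We do not determine the optimal tradeoff
exactly.

Sec.~\ref{sec:background} states the problem and Sec.~\ref{sec:single} describes
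what single-letter random codes can do. The improved exponents are in
Sec.~\ref{sec:better} and the converse is in Sec.~\ref{sec:converse}.
Sec.~\ref{sec:BSC} treats the binary symmetric channel (BSC), and
Sec.~\ref{sec:discussion} lists what remains open. The longer proofs are in the
appendices.

\subsection{Notation}

The alphabets $\calX$ and $\calY$ are finite, and logarithms are natural. For an
input p.m.f.\ $P$ and channels $V,W$, we write $PV$ for the output p.m.f.,
$I(P,V)$ for mutual information and $D(V\|W|P)$ for conditional divergence. The
cascade of channels $V$ and $T$ is $VT$. Sequences are in boldface,
$|t|^+=\max(0,t)$, and $\doteq$ means equality up to a factor $e^{o(N)}$. The
sphere-packing exponent is
\[ E_{sp}(r,P,W)=\min_{V:\,I(P,V)\le r}D(V\|W|P). \]
Throughout, $\scrW$ is a compact class of channels whose transition probabilities
are all at least $w>0$. It may consist of a single channel.

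\section{Erasure and List Exponents}
\label{sec:background}

\subsection{Attainable Pairs}

A code of length $N$ and rate $R>0$ has $M=\lceil e^{NR}\rceil$ codewords $\bx_m$.
The decoder delivers message $m$ when the output lies in a set
$\calD_m\subseteq\calY^N$. Define
\begin{equation}
\Pe(W)=\frac1M\sum_m W^N(\calD_m^c|\bx_m),\qquad
\Ni(W)=\frac1M\sum_m\sum_{j\ne m}W^N(\calD_m|\bx_j).
\end{equation}
Thus $\Pe$ is the probability that the transmitted message is not delivered, and
$\Ni$ is the expected number of wrong messages delivered. For an erasure decoder
the sets $\calD_m$ are disjoint, and these are the total and undetected error
probabilities.

A pair $(\alpha,\beta)$ of continuous functions on $\scrW$ is {\em attainable} at
rate $R$ if one sequence of codes and decoders satisfies
\[ \Ni(W)\le e^{-N(\alpha(W)-o(1))},\qquad \Pe(W)\le e^{-N(\beta(W)-o(1))},
   \qquad\forall W\in\scrW. \]
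Constant functions give the minimax problem of \cite{Moulin}, and general
functions give its relative minimax problem.

\subsection{The Exponents of Forney and Moulin}

Fix $P$ and let $\sigma(r)=\max_{W\in\scrW}|\partial E_{sp}(r,P,W)/\partial r|$.
Consider the range
\begin{equation}
0<R,\;R+\Delta<\min_{W\in\scrW}I(P,W),\qquad \sigma(R)\,\sigma(R+\Delta)\le1 ,
\label{eq:range}
\end{equation}
where the first condition applies to both rates, and the pair
\begin{equation}
\alpha_0(W)=E_{sp}(R,P,W)+\Delta,\qquad \beta_0(W)=E_{sp}(R+\Delta,P,W).
\label{eq:FM}
\end{equation}
Moulin \cite[Prop.~5.5]{Moulin} proved that (\ref{eq:FM}) is attainable when
(\ref{eq:range}) holds and $\Delta\ge0$. For a known symmetric channel this is
Forney's pair \cite{Forney}. Positive $\Delta$ corresponds to erasure decoding,
and negative $\Delta$ to list decoding.

\section{Single-Letter Random Codes}
\label{sec:single}

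In the {\em $P$-ensemble}, codewords are drawn independently and uniformly from a
type class whose type tends to $P$. For $W,\tW\in\scrW$ and channels $V,V'$ with
$PV=PV'$, let
\begin{equation}
\Lambda=\max\left\{\begin{array}{l}
D(V\|W|P)-\beta(W),\\
D(V\|W|P)+I(P,V')-R-\beta(W),\\
D(V'\|\tW|P)+I(P,V)-R-\alpha(\tW)\end{array}\right\}.
\label{eq:Lambda}
\end{equation}
Put $F_\alpha(\bx,\by)=\max_{W\in\scrW}e^{N\alpha(W)}W^N(\by|\bx)$ and define
$F_\beta$ likewise. We use the decoder
\begin{equation}
\calD_m=\Big\{\by:\;F_\beta(\bx_m,\by)>\sum_{j\ne m}F_\alpha(\bx_j,\by)\Big\},
\label{eq:decoder}
\end{equation}
a variant of that in \cite{MF}. It is an erasure decoder whenever $\alpha\ge\beta$.

\begin{proposition}
\label{prop:single}
If $\Lambda\ge0$ for all $(W,\tW,V,V')$, then $(\alpha,\beta)$ is attainable with
the decoder (\ref{eq:decoder}). Otherwise no decoder achieves $(\alpha,\beta)$ on
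average over the $P$-ensemble.
\end{proposition}

This is the calculation of \cite{SBM,HWM}, arranged for arbitrary $\alpha$ and
$\beta$. It serves as our benchmark, and a short proof is given in
Appendix~\ref{app:single}.

\section{Strictly Larger Exponents}
\label{sec:better}

\subsection{A General Criterion}

Let $P$ have full support. Take $W,\tW\in\scrW$, numbers $0<s\le\rho\le1$, and
real functions $a,a'$ on $\calX$ with zero $P$-mean. Define
\begin{gather}
A(y)=\sum_xP(x)e^{a(x)}W(y|x)^{1-s},\qquad
B(y)=\sum_xP(x)e^{a'(x)}\tW(y|x)^{s/\rho},\nonumber\\
E_0=-\log\sum_yA(y)B(y)^\rho. \label{eq:E0}
\end{gather}
These data also define a Markov chain $X-Y-X'$. The law of $Y$ is proportional to
$AB^\rho$. Given $Y=y$, the laws of $X$ and $X'$ are proportional to the summands
of $A(y)$ and $B(y)$ respectively. We call $(W,\tW,s,\rho,a,a')$ a
{\em certificate} for $(\alpha,\beta)$ if $X$ and $X'$ both have law $P$ and
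\begin{equation}
(1-s)\beta(W)+s\,\alpha(\tW)\le E_0-\rho R.
\label{eq:cert}
\end{equation}
In an undetected error, $X'$ plays the part of the transmitted symbol and $X$ that
of the delivered one.

\begin{theorem}
\label{thm:gain}
Let $\calS$ be a compact set of certificates for $(\alpha,\beta)$ which contains
one for every pair $(W,\tW)\in\scrW^2$. Let $f:\calX\to\mathbb C$ have zero
$P$-mean, and for each certificate put
\[ z=\eE\big[f(X)\overline{f(X')}\big],\qquad \zeta=\eE\big|\eE[f(X')|Y]\big|^2 . \]
Suppose that either

(a) $z\notin[0,\infty)$ throughout $\calS$, or

(b) $\rho<1$ and $|z|<\zeta$ throughout $\calS$.

\noindent Then $(\alpha+g,\beta+g)$ is attainable at rate $R$ for some constant $g>0$.
\end{theorem}

The proof is in Appendix~\ref{app:gain}, and the idea is simple. Draw blocks of
$k$ letters from the law $P^k(1+\epsilon\phi)$, where $\phi$ is the real or
imaginary part of $f(x_1)\cdots f(x_k)$. The sum in (\ref{eq:E0}) is unchanged to
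first order in $\epsilon$. To second order, the only term that can increase it is
governed by ${\rm Re}\,z^k$. If $z$ is not real, this is negative for suitable $k$.

\begin{corollary}
\label{cor:reversible}
Let $\scrW=\{W\}$. Every pair $(\alpha,\beta)$ with $\beta>0$ that the
$P$-ensemble achieves has a certificate. If the joint law of $(X,X')$ under that
certificate is not symmetric, then $(\alpha+g,\beta+g)$ is attainable for some $g>0$.
\end{corollary}

So the exact random-coding exponents can be optimal only if the transition from
$X$ to $X'$ is reversible.

\subsection{Additive Channels}

Let $\calX=\calY$ be an abelian group of order $q$, let $W(y|x)=p(y-x)$, and let
$P$ be uniform. We identify the channel with its noise law $p$. The
{\em tilted family} of $p$ consists of the laws proportional to $p^\theta$,
$\theta>0$. For $r$ between zero and capacity, let $p_r$ be the member with
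entropy $\log q-r$, and let $\theta(r,p)\in(0,1)$ be its parameter. Then
$E_{sp}(r,P,W)=D(p_r\|p)$, with slope $1-1/\theta(r,p)$. For a character $\chi$,
write $\widehat p(\chi)=\sum_np(n)\chi(n)$.

\begin{theorem}
\label{thm:additive}
Let $\scrW$ be a class of additive channels, and let (\ref{eq:range}) hold with
$\Delta\ne0$. In each of the following cases there is $g>0$ such that
\[ \big(E_{sp}(R,P,W)+\Delta+g,\;\;E_{sp}(R+\Delta,P,W)+g\big) \]
is attainable simultaneously for all $W\in\scrW$.

(i) Some character satisfies
$\widehat{\tp_R}(\chi)\,\overline{\widehat{p_{R+\Delta}}(\chi)}\notin[0,\infty)$
for all $p,\tp\in\scrW$.

(ii) The group is $\mathbb Z_3$, and $\scrW$ lies in the tilted family of a law
taking three distinct values.

(iii) $\Delta<0$, $\sigma(R)\sigma(R+\Delta)<1$, and $\scrW$ lies in one tilted
family. The group is arbitrary.
\end{theorem}

For $\Delta>0$ the decoder is an erasure decoder. Cases (i) and (ii) thus improve
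both exponents of \cite[Prop.~5.5]{Moulin} throughout the range (\ref{eq:range}).
One might suspect that a nonuniform composition would do as well. For small
$|\Delta|$ it does not.

\begin{proposition}
\label{prop:uniform}
Let $W$ be additive with capacity $C$, let $0<R<C$, and suppose that no Fourier
coefficient of $p_R$ vanishes. Let $(\alpha_0,\beta_0)$ be the pair (\ref{eq:FM})
for uniform input. If $|\Delta|$ is small enough, then no $P$-ensemble, whatever
$P$ and the decoder, achieves $(\alpha_0+g,\beta_0+g)$ for any $g>0$.
\end{proposition}

Both results are proved in Appendix~\ref{app:additive}. The Fourier condition
holds for all binary and ternary additive channels. Hence, above the critical
rate and for small $|\Delta|$, cases (ii) and (iii) give codes that beat every
single-letter ensemble on these channels. If each entry of $W$ changes by a factor
within $e^{\pm\epsilon}$, then $\Lambda$ and the exponents of a fixed code change
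by at most $\epsilon$. The advantage therefore persists on an open set of DMCs.

\section{A Converse for All Codes}
\label{sec:converse}

\subsection{A Finite-Blocklength Bound}

We first prove an analogue of the Verd\'u--Han bound \cite{VH} that involves both
kinds of error. Choose a test channel $V$, a positive p.m.f.\ $Q$ on $\calY$, and
a channel $T$ from $\calY$ to an auxiliary alphabet, with $QT$ positive. Define
the channel
\begin{equation}
K(y|x)=\sum_u\frac{Q(y)T(u|y)}{QT(u)}\,VT(u|x).
\label{eq:K}
\end{equation}
Send a uniform message $J$ through $V^N$ to get $\bY$, and pass $\bY$ through
$T^N$ to get $\bU$. Given $\bU$, draw $J'$ from the posterior law of $J$,
independently of $(J,\bY)$. Put
\[ \imath_1=\log\frac{V^N(\bY|\bx_J)}{Q^N(\bY)},\qquad
   \imath_2=\log\frac{(VT)^N(\bU|\bx_J)}{(QT)^N(\bU)},\qquad
   \ell=\log\frac{K^N(\bY|\bx_{J'})}{\tW^N(\bY|\bx_{J'})} . \]

\begin{lemma}
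\label{lem:oneshot}
For every code and decoder, every $\tW\in\scrW$, and all real $\gamma,\mu,\lambda$,
\begin{equation}
\Pe(V)+e^{\gamma+\mu+\lambda}\Ni(\tW)\ge
\Pr[\imath_1\le\log M+\gamma,\;\ell\le\mu]
-\Pr[\imath_2>\log M-2\lambda]-2e^{-\lambda}.
\label{eq:oneshot}
\end{equation}
\end{lemma}
{\em Proof.}
Let $\bar Q$ be the law of $\bU$. The event
$\mathcal B=\{\bar Q(\bU)<e^{-\lambda}(QT)^N(\bU)\}$ has probability at most
$e^{-\lambda}$. Outside $\mathcal B$, the posterior probability of $J$ is at most
$e^{\imath_2+\lambda}/M$. Hence
\[ \Pr[\mathcal B\cup\{J'=J\}]\le\Pr[\imath_2>\log M-2\lambda]+2e^{-\lambda}. \]
It remains to show that the event
\[ \mathcal G=\mathcal B^c\cap\{\bY\in\calD_J,\;J'\ne J,\;
   \imath_1\le\log M+\gamma,\;\ell\le\mu\} \]
has probability at most $e^{\gamma+\mu+\lambda}\Ni(\tW)$. A point $(m,\by,\bu,j)$
of $\mathcal G$ has probability
\[ \frac{V^N(\by|\bx_m)}{M}\,T^N(\bu|\by)\,\frac{(VT)^N(\bu|\bx_j)}{M\bar Q(\bu)}
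   \le\frac{e^{\gamma+\lambda}}{M}\,
   \frac{Q^N(\by)T^N(\bu|\by)}{(QT)^N(\bu)}\,(VT)^N(\bu|\bx_j). \]
By (\ref{eq:K}), the sum of the right side over $\bu$ is
$e^{\gamma+\lambda}K^N(\by|\bx_j)/M$. Since $\ell\le\mu$, this is at most
$e^{\gamma+\lambda+\mu}\tW^N(\by|\bx_j)/M$. Now sum over $m$, $j\ne m$ and
$\by\in\calD_m$. \qed

\subsection{Error Exponents}

Let $T$ erase each symbol with probability $t$. Then $K=(1-t)V+tQ$. We erase just
enough for $\bU$ to fall below the rate of the code, so that $J'$ is a competitor
of $J$. Because the erased positions are random, $K$ is close to $V$ at every
position. This is what makes the loss of second order when $V=\tW$.

\begin{theorem}
\label{thm:converse}
If $(\alpha,\beta)$ is attainable at rate $R$, then some $P$ has the following
property. Let $W,\tW\in\scrW$ and $D(V\|W|P)<\beta(W)$. Put $I=I(P,V)$,
$t=|I-R|^+/\max\{I,R\}$ and $K=(1-t)V+t\,PV$. Then
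\begin{equation}
\alpha(\tW)\le I-R+\sum_xP(x)\left[(1-t)\sum_yV(y|x)\log\frac{K(y|x)}{\tW(y|x)}
+t\max_y\log\frac{K(y|x)}{\tW(y|x)}\right].
\label{eq:converse}
\end{equation}
For $V=W$, the assumption on the exponent $\beta$ may be replaced by $\Pe(W)\to0$.
\end{theorem}

This solves the minimax problem to leading order near capacity, with no symmetry,
convexity or connectedness assumption on the class.

\begin{corollary}
\label{cor:minimax}
Let $\Delta>0$ and $r=R+\Delta$, and suppose that
$\beta=\max_P\min_{W\in\scrW}E_{sp}(r,P,W)$ is positive. Let $\alpha^*$ be the
supremum of the constants $\alpha$ for which $(\alpha,\beta)$ is attainable. If
$\eta=\sqrt{\beta/2}/(wr)<1$, then
\begin{equation}
\Delta\;\le\;\alpha^*-\beta\;\le\;\Delta\Big(1+\eta+\frac{\Delta}{wr^2}\Big).
\label{eq:sandwich}
\end{equation}
The upper bound also holds when $\eta\ge1$.
\end{corollary}

As $R$ tends to the compound capacity, $\beta$ and $\Delta$ tend to zero. Thus
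$\alpha^*-\beta\sim\Delta$ uniformly along the tradeoff curve. Moulin's pair
satisfies $\alpha_0-\beta_0\ge\Delta$, so it is optimal to this order.

For a single channel of capacity $C$, let $E_f(R)$ be the largest undetected-error
exponent compatible with $\Pe\to0$. This is the decision-feedback exponent, and
Forney's bound gives $E_f(R)\ge C-R$. In (\ref{eq:converse}) take $V=\tW=W$. The
inner sum is then nonpositive, the maximum is at most $t/w$, and $t\le(C-R)/C$.
Hence
\begin{equation}
C-R\;\le\;E_f(R)\;\le\;C-R+\frac{(C-R)^2}{wC^2},\qquad 0<R<C.
\label{eq:Ef}
\end{equation}
Some positivity assumption is needed here, since $E_f$ is infinite for the binary
erasure channel.

\subsection{Rates Tending to Capacity}

\begin{corollary}
\label{cor:moderate}
Let $W$ be additive, with capacity $C>0$ and $v={\rm Var}_p(\log p)$. Let
$0<\tau\le\frac12$ and $b>0$. Consider any codes and decoders with
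\[ \log M=NC-aN^{1-\tau},\qquad \Ni(W)\le\exp\{-(b-o(1))N^{1-\tau}\}. \]
If $\tau<\frac12$ and $a>b$, then
$\Pe(W)\ge\exp\{-(1+o(1))N^{1-2\tau}(a-b)^2/(2v)\}$.
If $\tau=\frac12$, then $\liminf\Pe(W)\ge\Phi((b-a)/\sqrt v)$, where $\Phi$ is the
standard normal distribution function.
\end{corollary}

Hayashi and Tan showed that these bounds are attained \cite[Thms.~1, 2]{HT}, and
proved the converse for the uniform random ensemble \cite[Thms.~3, 4]{HT}. The
corollary shows that they are the limits for all codes.
Theorem~\ref{thm:converse} and its corollaries are proved in
Appendix~\ref{app:converse}.

\section{Compound Binary Symmetric Channel}
\label{sec:BSC}

Let $\scrW$ be a closed interval of crossover probabilities in $(0,\frac12)$. Write
$h_2$ and $d_2$ for binary entropy and divergence. Define
$\delta_1,\delta_2\in(0,\frac12)$ by
\[ \log2-h_2(\delta_1)=R,\qquad \log2-h_2(\delta_2)=R+\Delta . \]
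In the range (\ref{eq:range}), $\alpha_0(p)=d_2(\delta_1\|p)+\Delta$ and
$\beta_0(p)=d_2(\delta_2\|p)$.

{\bf List decoding.}
All these channels belong to one tilted family, so Theorem~\ref{thm:additive}(iii)
applies. An explicit gain comes from an inner single-parity-check code of length
$k$. This is the block law of Appendix~\ref{app:gain} with
$\phi=(-1)^{x_1+\cdots+x_k}$ and $\epsilon=1$. With $c_i=(1-2\delta_i)^k$,
equation (\ref{eq:factor}) gives, for a single channel,
\[ g=-\frac1k\log\frac{(1+c_2)(1+c_1)^\rho+(1-c_2)(1-c_1)^\rho}{2}. \]
For example, take $p=0.1$, $\delta_1=1/9$ and $\delta_2=1/3$, so that
$\rho=\log(9/2)/\log8$. Then $k=3$ adds more than $0.0035$ to both
$\alpha_0\approx-0.287$ and $\beta_0\approx0.201$.

{\bf Erasure decoding.}
For $\Delta>0$, a symmetric choice of $T$ gives a closed-form converse at all rates.

\begin{proposition}
\label{prop:BSC}
Let $\Delta>0$ and define $\delta^*$ by $(1-2\delta^*)(1-2\delta_2)=(1-2\delta_1)^2$.
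If $(\alpha,\beta)$ is attainable and $\beta(p)\ge d_2(\delta_2\|p)$ for some
$p<\delta_2$ in $\scrW$, then
\[ \alpha(\tp)\le d_2(\delta^*\|\tp)+\Delta
   \qquad\mbox{for all $\tp\le\delta^*$ in $\scrW$.} \]
\end{proposition}

The proof is in Appendix~\ref{app:BSC}. The bound differs from $\alpha_0$ only in
having $\delta^*$ in place of $\delta_1$. If $\scrW$ contains $\delta^*$, it gives
$\min_{\tp}\alpha(\tp)\le\Delta$. The thresholding rule of \cite[Sec.~5]{Moulin}
attains $\alpha\equiv\Delta$ together with $\beta(p)=d_2(\delta_2\|p)$ for all
$p<\delta_2$. For such classes, its worst-case incorrect-message exponent is
therefore exactly optimal among all codes.

\section{Discussion}
\label{sec:discussion}

For ordinary decoding above the critical rate, single-letter random codes have the
optimal exponent. Theorem~\ref{thm:additive} shows that an erasure or list option
can destroy this property, however small $|\Delta|$ may be.
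Corollary~\ref{cor:minimax} shows that it survives to leading order near capacity.

The exact tradeoff remains unknown. Our gains are small, and we have not optimized
them. At a fixed rate below capacity, our upper and lower bounds differ by a term
of order $\Delta$. We therefore do not know whether Forney's curve has the optimal
slope at $\Delta=0$.

We also do not know whether (\ref{eq:FM}) is optimal for the BSC when $\Delta>0$.
In that case $z\ge\zeta\ge0$, and Theorem~\ref{thm:gain} does not apply. As
$\delta_2\to0$, the radius $\delta^*$ tends to the Elias bound
$2\delta_1(1-\delta_1)$, while $\delta_1$ is the Gilbert--Varshamov distance.
Closing the gap over the whole range may thus be as hard as the minimum-distance
problem for binary codes.

\appendix

\section{Proof of Proposition~\ref{prop:single}}
\label{app:single}

For any code, decoder and pair $(W,\tW)$, the quantity
$e^{N\beta(W)}\Pe(W)+e^{N\alpha(\tW)}\Ni(\tW)$ equals
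\begin{equation}
\frac1M\sum_m\Big[\sum_{\by\notin\calD_m}e^{N\beta(W)}W^N(\by|\bx_m)
+\sum_{\by\in\calD_m}\sum_{j\ne m}e^{N\alpha(\tW)}\tW^N(\by|\bx_j)\Big].
\label{eq:lagr}
\end{equation}
For every decoder, this is at least the value $\Gamma(W,\tW)$ obtained by taking
the smaller of the two terms for each $(m,\by)$. For the decoder
(\ref{eq:decoder}) and every pair, it is at most
\[ \Gamma=\frac1M\sum_{m,\by}\min\Big\{F_\beta(\bx_m,\by),\,
   \sum_{j\ne m}F_\alpha(\bx_j,\by)\Big\}. \]

Let $P_N$ be the composition, and fix conditional types with $P_NV=P_NV'$. Let
$\by$ have conditional type $V$ given $\bx_m$. The number $L$ of other codewords
given which $\by$ has conditional type $V'$ is binomial, with mean
$\bar L\doteq e^{N(R-I(P_N,V'))}$. For $b,c>0$ we have
\begin{equation}
\tfrac14\min\{b,b\bar L,c\bar L\}\le\eE\min\{b,cL\}\le\min\{b,b\bar L,c\bar L\}.
\label{eq:binom}
\end{equation}
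The upper bound is immediate. For the lower bound, use $\Pr[L\ge\bar L/2]\ge1/2$
when $\bar L\ge2$, and $\Pr[L\ge1]\ge\bar L/3$ otherwise.

Take $b=e^{N\beta(W)}W^N(\by|\bx_m)$, and let $c$ be the value of
$e^{N\alpha(\tW)}\tW^N$ on type $V'$. Multiply (\ref{eq:binom}) by the number of
such $\by$, and use the equality of the output types. The three terms then have
the exponents listed in (\ref{eq:Lambda}), so the product is $\doteq e^{-N\Lambda}$.

Suppose that some quadruple has $\Lambda<0$. Approximating it by types shows that
$\eE\,\Gamma(W,\tW)$ grows exponentially, which proves the second assertion.

Suppose instead that $\Lambda\ge0$ always. The functions $F_\alpha$ and $F_\beta$
depend only on joint types, and $\min\{b,\sum_ic_i\}\le\sum_i\min\{b,c_i\}$. Hence
$\eE\,\Gamma$ is at most a sum of polynomially many of the above products. By
compactness and continuity, the minimum of $\Lambda$ at composition $P_N$ is at
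least $-o(1)$. So $\eE\,\Gamma\le e^{o(N)}$, and any code with
$\Gamma\le\eE\,\Gamma$ attains $(\alpha,\beta)$. \qed

\section{Proofs of Theorem~\ref{thm:gain} and Corollary~\ref{cor:reversible}}
\label{app:gain}

{\bf A dual bound.}
Let $0<s\le\rho\le1$, let $a,a'$ have zero $P$-mean, and let $PV=PV'=Q$. The
average of the three terms in (\ref{eq:Lambda}) with weights $1-\rho$, $\rho-s$,
$s$ is $S-\rho R-(1-s)\beta(W)-s\alpha(\tW)$, where
\[ S=(1-s)D(V\|W|P)+sI(P,V)+sD(V'\|\tW|P)+(\rho-s)I(P,V'). \]
Use $D(V\|W|P)=I(P,V)-H(Q)-\eE_V\log W$ and its analogue for $V'$. Apply the Gibbs
inequality first for each $y$, and then to $Q$. This gives
\begin{align}
S&=\big\{I(P,V)-\eE_V[a+(1-s)\log W]\big\}
 +\rho\big\{I(P,V')-\eE_{V'}[a'+\tfrac s\rho\log\tW]\big\}-H(Q)\nonumber\\
&\ge-\eE_Q\log(AB^\rho)-H(Q)\;\ge\;E_0. \label{eq:dual}
\end{align}
Equality holds if $P\times V$ and $P\times V'$ are the laws of $(X,Y)$ and $(X',Y)$.
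In particular, (\ref{eq:cert}) implies $\Lambda\ge0$ for the pair $(W,\tW)$. This
argument applies to any alphabet and any input law.

{\bf Choice of a polynomial.}
We claim that some polynomial $\psi(\xi)=\sum_{j\ge2}c_j\xi^j$ with all $c_j\ge0$
satisfies
\begin{equation}
{\rm Re}\,\psi(z)-\tfrac12(1-\rho)\psi(\zeta)<0\qquad\mbox{throughout }\calS.
\label{eq:poly}
\end{equation}
In case (b), by compactness, $\psi(\xi)=\xi^j$ works for large $j$.

In case (a), $z$ ranges over a compact set on which $z\ne0$ and
$|\arg z|\ge\theta_0>0$. Take $0<\nu<\theta_0/\pi$. The Mittag-Leffler function
$E_\nu(\xi)=\sum_{j\ge0}\xi^j/\Gamma(1+\nu j)$ is entire, and is $O(1/|\xi|)$
uniformly for $\theta_0\le|\arg\xi|\le\pi$ \cite[Thm.~1.6]{Podlubny}. For large
$c$, a long enough Taylor polynomial $\psi_0$ of $E_\nu(c\xi)-1$ therefore
satisfies $|\psi_0(z)+1|<0.1$ throughout $\calS$. It has nonnegative coefficients
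and no constant term. Then $\psi=\psi_0^3$ has ${\rm Re}\,\psi(z)<0$ and
$\psi(\zeta)\ge0$, which proves the claim.

{\bf The block law.}
For each $j$ with $c_j>0$, take two sets $G_j,G_j'$ of $j$ coordinates, all these
sets being disjoint. Let $k$ be the total number of coordinates, and put
\[ \phi(\bx)=\sum_j\sqrt{c_j}\,\Big[{\rm Re}\prod_{i\in G_j}f(x_i)
   +{\rm Im}\prod_{i\in G_j'}f(x_i)\Big],\qquad P_\epsilon=P^k\,(1+\epsilon\phi). \]
For small $\epsilon$ this is a p.m.f.\ on $\calX^k$. Each product has at least two
centered factors, so every one-letter marginal of $P_\epsilon$ is $P$. Hence
$\sum_ia(x_i)$ and $\sum_ia'(x_i)$ have zero $P_\epsilon$-mean.

Fix a certificate in $\calS$. Let $E_0^{(k)}$ be the quantity (\ref{eq:E0}) formed
from $P_\epsilon$, $W^k$, $\tW^k$, these two sums, and the same $s$ and $\rho$.
Take $k$ independent copies of $(X,Y,X')$, and set
$\phi_A=\eE[\phi(X^k)|Y^k]$ and $\phi_B=\eE[\phi(X'^k)|Y^k]$. Then
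\begin{equation}
\exp\{kE_0-E_0^{(k)}\}=\eE\big[(1+\epsilon\phi_A)(1+\epsilon\phi_B)^\rho\big].
\label{eq:factor}
\end{equation}
Since $X$ and $X'$ have law $P$, we have $\eE\phi_A=\eE\phi_B=0$. Terms from
different sets of coordinates are independent and centered. Adding the
contributions of $G_j$ and $G_j'$ gives
\[ \eE[\phi_A\phi_B]=\eE[\phi(X^k)\phi(X'^k)]={\rm Re}\,\psi(z),\qquad
   \eE[\phi_B^2]=\psi(\zeta). \]
So the right side of (\ref{eq:factor}) equals
\[ 1+\epsilon^2\rho\,\big[{\rm Re}\,\psi(z)-\tfrac12(1-\rho)\psi(\zeta)\big]
   +O(\epsilon^3), \]
with a remainder that is uniform on $\calS$. By (\ref{eq:poly}) and compactness,
there are $\epsilon,g>0$ such that $E_0^{(k)}\ge k(E_0+g)$ throughout $\calS$.

Thus (\ref{eq:cert}) holds on the block alphabet, with rate $kR$ and exponents
$k(\alpha+g)$ and $k(\beta+g)$. By (\ref{eq:dual}),
Proposition~\ref{prop:single} applies to $P_\epsilon$ and the class
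$\{W^k:W\in\scrW\}$. Its proof tolerates a bounded factor in $M$, so lengths not
divisible by $k$ are handled by padding. This proves the theorem. \qed

{\bf Proof of the corollary.}
The three terms in (\ref{eq:Lambda}) are convex in $(V,V')$, which ranges over a
compact convex set. By Proposition~\ref{prop:single} and the minimax theorem, there
are $0\le s\le\rho\le1$ for which their weighted average is nonnegative for all
$(V,V')$. We have $s>0$. Otherwise, taking $V=W$ and all rows of $V'$ equal to $PW$
would give $-\beta-\rho R\ge0$.

Choose $a,a'$ of zero $P$-mean to maximize $E_0$. The maximum exists, because $P$
and $W$ are positive and so $E_0\to-\infty$ as $(a,a')\to\infty$. The derivatives of
$-E_0$ in $a(x)$ and $a'(x)$ are $\Pr[X=x]$ and $\rho\Pr[X'=x]$. Stationarity
therefore says that $X$ and $X'$ have law $P$. The equality case of
(\ref{eq:dual}) now gives (\ref{eq:cert}).

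Finally, suppose that $\Pr[X=x_1,X'=x_2]\ne\Pr[X=x_2,X'=x_1]$. Let $f$ be
${\bf 1}_{\{x_1\}}+i\,{\bf 1}_{\{x_2\}}$ minus its mean. Then ${\rm Im}\,z\ne0$, and
case (a) applies. \qed

\section{Proofs of Theorem~\ref{thm:additive} and Proposition~\ref{prop:uniform}}
\label{app:additive}

{\bf Certificates.}
For $p,\tp\in\scrW$, take $a=a'=0$, $1-s=\theta(R+\Delta,p)$ and
$s/\rho=\theta(R,\tp)$. Let $\sigma_1$ be the absolute slope of the sphere-packing
exponent of $\tp$ at $R$, and $\sigma_2$ that of $p$ at $R+\Delta$. Then
$1-\rho=(1-\sigma_1\sigma_2)/(1+\sigma_2)$, so (\ref{eq:range}) gives
$0<s<\rho\le1$. For $\theta=\theta(r,p)$ we have
\[ \log\sum_np(n)^\theta=(1-\theta)(\log q-r)-\theta D(p_r\|p). \]
It follows that
\[ E_0=\rho\log q-\log\sum_np(n)^{1-s}-\rho\log\sum_n\tp(n)^{s/\rho}
   =(1-s)\beta_0(p)+s\,\alpha_0(\tp)+\rho R. \]
The variable $Y$ is uniform, and $Y-X$ and $Y-X'$ are independent of $Y$ and of each
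other, with laws $p_{R+\Delta}$ and $\tp_R$. Hence $X$ and $X'$ are uniform. We
obtain a compact set of certificates for $(\alpha_0,\beta_0)$. For a nontrivial
character $f=\chi$,
\[ z=\widehat{\tp_R}(\chi)\,\overline{\widehat{p_{R+\Delta}}(\chi)},\qquad
   \zeta=|\widehat{\tp_R}(\chi)|^2 . \]
Case (i) is now case (a) of Theorem~\ref{thm:gain}.

{\bf Case (ii).}
Within a tilted family, $p_r$ does not depend on the member $p$. Let
$p(n_1)>p(n_2)>p(n_3)$, and let $\chi$ be nontrivial. Since $\sum_n\chi(n)=0$,
\[ \sum_np(n)^\theta\chi(n)=\big(p(n_1)^\theta-p(n_3)^\theta\big)\chi(n_1)
   +\big(p(n_2)^\theta-p(n_3)^\theta\big)\chi(n_2). \]
The numbers $\chi(n_1)$ and $\chi(n_2)$ are linearly independent over $\mathbb R$.
The ratio of their coefficients has the form $(e^{b\theta}-1)/(e^{c\theta}-1)$ with
$b>c>0$. It is strictly increasing in $\theta$, because $b/(1-e^{-b\theta})$ is
strictly increasing in $b$. So distinct tilts have Fourier coefficients that are
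not real multiples of each other. As $\Delta\ne0$, the number $z$ is not real.

{\bf Case (iii).}
Let $Z(\theta)=\sum_np(n)^\theta$. The squared Euclidean norm of the tilted law is
$Z(2\theta)/Z(\theta)^2$. This is strictly increasing, since $\log Z$ is strictly
convex. As $\Delta<0$, Parseval's identity gives a character with
$|\widehat{p_{R+\Delta}}(\chi)|<|\widehat{p_R}(\chi)|$. Then $|z|<\zeta$ and
$\rho<1$, and case (b) applies. \qed

{\bf Proof of the proposition.}
Let $P_0$ be uniform, let $P$ be arbitrary, and put $\kappa=\|P-P_0\|$. Let $V$ and
$V_1$ be the additive channels with noise $p_{R+\Delta}$ and $p_R$. Set
\[ \delta=PV-PV_1=(P-P_0)(V-V_1),\qquad V'(y|x)=V_1(y|x)+\delta(y). \]
Then $\sum_y\delta(y)=0$ and $\|\delta\|=O(|\Delta|\kappa)$. For small $|\Delta|$,
$V'$ is a channel with $PV'=PV$.

Let $G$ be either $W$ or the channel with uniform noise. The first-order term of
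$D(V'\|G|P)$ in $\delta$ is
\[ \sum_{x,y}P(x)\,\delta(y)\log\frac{V_1(y|x)}{G(y|x)} . \]
It vanishes when $P(x)$ is replaced by $P_0(x)$, so it is $O(\kappa\|\delta\|)$.
Hence $D(V'\|G|P)=D(V_1\|G|P)+O(|\Delta|\kappa^2)$.

On the other hand, $d=D(PV\|P_0)\ge c\kappa^2$ for a constant $c>0$. This follows
from Pinsker's inequality, because the Fourier coefficients of $p_{R+\Delta}$ are
bounded away from zero. Therefore, for small $|\Delta|$ and uniformly in $P$,
\begin{gather*}
D(V\|W|P)=\beta_0,\qquad I(P,V')=R+O(|\Delta|\kappa^2)-d\le R,\\
D(V'\|W|P)+I(P,V)-R=\alpha_0+O(|\Delta|\kappa^2)-d\le\alpha_0 .
\end{gather*}
So $\Lambda\le-g$ for the pair $(\alpha_0+g,\beta_0+g)$, and
Proposition~\ref{prop:single} applies. \qed

\section{Proofs of Theorem~\ref{thm:converse} and Its Corollaries}
\label{app:converse}

{\bf Proof of the theorem.}
Keep only the codewords of the most frequent type $P_N$. This changes $M$ by at
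most a polynomial factor, and increases $\Pe$ and $\Ni$ by at most such a factor.
Pass to a subsequence on which $P_N\to P$.

If we know only that $\Pe(W)\to0$, choose the type differently. Let $\omega_i$ be
the fraction of codewords of type $i$, and discard the types with $\omega_i$ less
than $\frac12(N+1)^{-|\calX|}$. At least half the codewords remain, so one
remaining type has average miss probability at most $2\Pe(W)$. Keep that type.

Both sides of (\ref{eq:converse}) are continuous in $V$ and $t$. We may therefore
assume that $V$ is positive, and increase $t$ slightly so that $0<t<1$ and
$(1-t)I<R$. Choose $b$ with $D(V\|W|P)<b<\beta(W)$. By the law of large numbers,
\[ \Pe(V)\le e^{Nb}\Pe(W)
   +\Pr\Big[\log\frac{V^N(\bY|\bx_J)}{W^N(\bY|\bx_J)}>Nb\Big]\to0 . \]
When $V=W$, this step is not needed.

Apply Lemma~\ref{lem:oneshot} with $Q=PV$ and with $T$ the erasure channel. Then
$\imath_1/N\to I$ and $\imath_2/N\to(1-t)I<R$ in probability. Define
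\[ \xi(x,u)=\log\frac{K(u|x)}{\tW(u|x)}\quad(u\in\calY),\qquad
   \xi(x,\mbox{erasure})=\max_y\log\frac{K(y|x)}{\tW(y|x)} . \]
Since $Y_i=U_i$ at unerased positions,
\begin{equation}
\ell\le\sum_{i=1}^N\xi(x_{J',i},U_i).
\label{eq:ell}
\end{equation}
The pair $(J',\bU)$ has the same law as $(J,\bU)$. Given $J'$, the terms on the
right are therefore independent. Their average converges in probability to the sum
over $x$ in (\ref{eq:converse}), which we call $\Xi$.

Take $\gamma=N(I-R+\epsilon)$, $\mu=N(\Xi+\epsilon)$ and $\lambda=\sqrt N$. The
right side of (\ref{eq:oneshot}) tends to one. Hence
$\alpha(\tW)\le I-R+\Xi+2\epsilon$ for every $\epsilon>0$. \qed

{\bf Proof of Corollary~\ref{cor:minimax}.}
We use the following consequence of Pinsker's and Jensen's inequalities. If
$D(V\|W|P)\le\beta$, then
\begin{equation}
\sum_xP(x)\max_y\frac{V(y|x)-W(y|x)}{W(y|x)}\le\frac{\sqrt{\beta/2}}{w}=\eta r .
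\label{eq:pinsker}
\end{equation}

For the upper bound, take $P$ from the theorem. By the definition of $\beta$, there
are $W\in\scrW$ and $V$ with $I(P,V)\le r$ and $D(V\|W|P)\le\beta$. Inequality
(\ref{eq:converse}) extends to this $V$ by continuity, on moving $V$ towards $W$.
Take $\tW=W$, and note that $t\le\Delta/r$. The inner sums in (\ref{eq:converse})
average to $D(V\|W|P)-D(V\|K|P)\le\beta$. By (\ref{eq:pinsker}) and
$\log x\le x-1$, the maxima average to at most $\eta r+t/w$. Thus
$\alpha\le\Delta+\beta+t(\eta r+t/w)$, as required.

For the lower bound, let $P$ achieve the maximum defining $\beta$. We claim that,
for every $W\in\scrW$,
\begin{equation}
D(V\|W|P)\le\beta\quad\Longrightarrow\quad I(P,V)+D(V\|W|P)\ge r+\beta .
\label{eq:claim}
\end{equation}
Suppose not, and let $V$ minimize $I+D$ subject to $D\le\beta$. By the choice of
$P$, $D<\beta$ implies $I>r$. If $D=\beta$, then $I<r$, and moving $V$ slightly
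towards $W$ contradicts this implication. So $D<\beta$ and $I>r$.

Now replace $V$ by $(1-\epsilon)V+\epsilon PV$. By convexity, $I$ decreases by at
least $\epsilon r$. The derivative of $D$ at $\epsilon=0$ is
\[ \sum_{x,y}P(x)\big(PV(y)-V(y|x)\big)\log\frac{V(y|x)}{W(y|x)}\le\eta r<r , \]
by (\ref{eq:pinsker}). This contradicts minimality and proves (\ref{eq:claim}).

Finally, apply Proposition~\ref{prop:single} with $\alpha=\beta+\Delta$. Write
$D=D(V\|W|P)$ and $D'=D(V'\|\tW|P)$, and suppose that the first term in
(\ref{eq:Lambda}) is negative. If $D'\ge D$, then (\ref{eq:claim}) for $V$ makes the
third term nonnegative. If $D'<D$, then (\ref{eq:claim}) for $V'$ makes the second
term positive. Hence $\Lambda\ge0$. (This last step recovers a case of the
Csisz\'ar--K\"orner bound \cite{CK}.) \qed

{\bf Proof of Corollary~\ref{cor:moderate}.}
In Lemma~\ref{lem:oneshot}, take $V=\tW=W$, let $Q$ be uniform, and let $T$ erase
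with probability $t=cN^{-\tau}$. Set
\[ \lambda=N^{1-3\tau/2},\qquad \mu=Nt^2/w+\lambda,\qquad
   \gamma=(b-\epsilon)N^{1-\tau}. \]
Each term in (\ref{eq:ell}) satisfies $\eE e^\xi\le(1-t)+t(1+t/w)=1+t^2/w$.
Markov's inequality gives $\Pr[\ell>\mu]\le e^{-\lambda}$. Since
$\mu+\lambda=o(N^{1-\tau})$, we also have
$e^{\gamma+\mu+\lambda}\Ni\le e^{-\lambda}$ for large $N$. Therefore
\[ \Pe(W)\ge\Pr\big[\imath_1\le NC-(a-b+\epsilon)N^{1-\tau}\big]
   -\Pr[\imath_2>\log M-2\lambda]-4e^{-\lambda}. \]

Whatever the code, $\imath_1$ is a sum of $N$ i.i.d.\ bounded variables with mean
$C$ and variance $v$. Likewise $\imath_2$ is such a sum, with mean $(1-t)C$ per
term. If $cC>a+1$, Hoeffding's inequality bounds the second probability by
\[ \exp\{-c_0(cC-a-1)^2N^{1-2\tau}\} \]
for large $N$, where $c_0>0$ depends only on $W$. Also
$\lambda/N^{1-2\tau}\to\infty$.

Evaluate the first probability by the moderate deviations theorem if
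$\tau<\frac12$, and by the central limit theorem if $\tau=\frac12$. The result
follows on letting $c\to\infty$ and then $\epsilon\to0$. \qed

\section{Proof of Proposition~\ref{prop:BSC}}
\label{app:BSC}

Take $p<\delta_2'<\delta_2$ and $\delta_1<\delta_1'<\frac12$. In
Lemma~\ref{lem:oneshot}, let $Q$ be uniform, let $V$ be the BSC$(\delta_2')$, and let
$T$ be the BSC for which $VT$ is the BSC$(\delta_1')$. Put $c_i=1-2\delta_i'$. Then
$K$ is the BSC$(\delta)$ with $1-2\delta=c_1^2/c_2$, and $\delta>\delta^*$.

As in Appendix~\ref{app:converse}, $\Pe(V)\to0$. Moreover,
$\imath_1/N\to\log2-h_2(\delta_2')$ and $\imath_2/N\to\log2-h_2(\delta_1')<R$ in
probability.

Write symbols as $\pm1$. Fix a coordinate, and call the symbols of
$\bx_J,\bx_{J'},\bY,\bU$ there $X,X',Y,U$. By symmetry,
\[ \eE[Y|J,\bU]=\kappa_1X+\kappa_2U \]
for constants $\kappa_1,\kappa_2\ge0$. Multiplying by $U$ and averaging gives
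$\kappa_1c_1+\kappa_2=c_1/c_2$. Let $\bar X=\eE[X|\bU]$. Then $\eE[\bar XU]=c_1$, and
so $\eE[\bar X^2]\ge c_1^2$. Since $X'$ and $Y$ are independent given $\bU$,
\[ \eE[X'Y]=\kappa_1\eE[\bar X^2]+\kappa_2c_1\ge c_1^2/c_2=1-2\delta . \]

Thus the Hamming distance between $\bx_{J'}$ and $\bY$ has mean at most $N\delta$. By
Markov's inequality, it is at most $N(\delta+\epsilon)$ with probability at least
$\epsilon$. As $\tp\le\delta$, the variable $\ell$ is a nondecreasing affine
function of this distance. On that event,
$\ell\le N(d_2(\delta\|\tp)+O(\epsilon))$.

Take $\mu$ equal to this bound, $\gamma=N(\log2-h_2(\delta_2')-R+\epsilon)$ and
$\lambda=\sqrt N$. The right side of (\ref{eq:oneshot}) is at least
$\epsilon-o(1)$. Hence
\[ \alpha(\tp)\le\log2-h_2(\delta_2')-R+d_2(\delta\|\tp)+O(\epsilon). \]
Let $\epsilon\to0$ and $\delta_i'\to\delta_i$. \qed

\end{document}
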